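# Ballistic transport without dephasing in a parametrically forced optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic modulation of a parabolic trap moves a Bloch-oscillating wavepacket back and forth over a finite distance, and the packet stays coherent only for suitable drive phases. We prove that in the same single-band model an aperiodic modulation of arbitrarily small depth removes both restrictions. One waveform carries every wavepacket from a given window of sites to infinity at constant speed. It preserves the shape and internal phases of the packet to any prescribed accuracy, uniformly in time. For weak driving the speed has the optimal dependence on the modulation depth. For sinusoidal driving we derive the wavefunction with an error bound and without fitted parameters, including the regime of asymmetric spreading. This solution also gives the critical speed of transport by a linear frequency chirp.

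---

Ultracold atoms in optical lattices allow coherent transport to be followed over many lattice sites and to be steered by external fields. Bloch oscillations (BOs) [1] and super Bloch oscillations [2] are prominent examples. In both cases the force is uniform, so the acceleration theorem fixes the quasimomentum, and the group velocity then fixes the position.

A parabolic trap couples these two variables and causes BOs to dephase [3]. Ali, Holthaus, and Meier found numerically that a resonant modulation of the trap adds a slow oscillatory transport over some 50 sites, which they named chirped Bloch-harmonic oscillations (CBHOs) [4]. Depending on the drive phase, the packet stays coherent, dephases, or spreads asymmetrically. Their local acceleration model takes the amplitude and frequency of the transport from the numerics, and it fails for the spreading motion. They suggested frequency chirps as a means of control. Later they constructed the near-resonant Floquet states in a Mathieu approximation and traced the phase dependence to the occupation of these states [5].

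The model is equivalent to a driven rotor, for which several control methods are known. Chirped fields excite rotors by ladder climbing or autoresonance [6]. Stroboscopic stabilization of a Floquet state makes the acceleration of atoms by a lattice highly efficient [7], and the remaining tunneling losses have been analyzed [8]. Resonant pulses give approximate controllability of the planar rotor [9,10] and can climb any finite number of its levels [11]. Selective tunneling has also been proposed for stepping a particle through a lattice [12]. When the errors of successive pulses are simply added, however, the pulses must be made longer as the distance grows. To our knowledge, none of these works controls the error for infinite time at nonzero speed for a whole space of states.

In this Letter, we show that this is possible by modulating only the trap strength. Each step of the drive is corrected so that it cancels, by interference, the leakage that all later steps will produce. We then return to sinusoidal driving and replace the local acceleration model by a wavefunction with a controlled error. Finally, we apply that wavefunction to a linear chirp.

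We consider noninteracting atoms in the tight-binding model of Ref. [4]. With $\hbar=1$ and $\psi(\theta)\propto\sum_n c_ne^{in\theta}$, the Hamiltonian is

$$
H(t)=K(t)\,n^2-J\cos\theta,\qquad |K(t)-K_0|\le\alpha K_0 . \tag{1}
$$

Here $n=-i\partial_\theta$ is the site index, $J>0$ is the hopping strength, $K_0>0$ is the static parabolicity, and $0<\alpha\le1$ is the allowed modulation depth. We write $U(t,t')$ for the propagator, $\mathsf T=e^{i\theta}$ for the shift by one site, and $\mathcal J_l$ for Bessel functions.

Our main result is the following. *Fix $J$, $K_0$, $\alpha$, an accuracy $\varepsilon>0$, and a window of $W$ consecutive sites in $n\ge1$. There are a piecewise continuous $K(t)$ obeying Eq. (1), times $t_0$ and $t_s$, an integer $D$, and phases $\gamma_k$ such that every normalized state $\xi$ in the window satisfies*

$$
\big\|U(t_0+kt_s,0)\,\xi-e^{i\gamma_k}\mathsf T^{D+k}\xi\big\|\le\varepsilon
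\qquad\text{for all } k=0,1,2,\dots \tag{2}
$$

*The speed obeys*

$$
1/t_s\ge c(W,\varepsilon)\min(\alpha J,K_0),\qquad c(W,\varepsilon)>0. \tag{3}
$$

*Moreover, within distance $\varepsilon$ of each $U(t,0)\xi$ there is an exact normalized solution $\psi(t)$ with*

$$
\sup_{t\ge0}\|(n-t/t_s)\psi(t)\|<\infty . \tag{4}
$$

Neither the waveform nor the phases depend on $\xi$, so the packet need not be known. The solutions (4) have bounded width forever, while their energy grows as $t^2$. No relation between $J$ and $K_0$ is assumed. The result therefore covers the parameters of Ref. [4] and, up to its negligible tails, the Gaussian packet used there.

Faster than ballistic transport is impossible. For $H_0=K_0n^2+J(1-\cos\theta)\ge K_0n^2$, any admissible drive gives

$$
\frac{d\langle H_0\rangle}{dt}=(K-K_0)J\langle\{n,\sin\theta\}\rangle\le2\alpha J\sqrt{K_0\langle H_0\rangle},
$$

and hence

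$$
\|n\psi(t)\|\le\big(\|n\psi(0)\|^2+2J/K_0\big)^{1/2}+\alpha Jt . \tag{5}
$$

For $\alpha J\le K_0$, the speed (3) is thus optimal up to the factor $c(W,\varepsilon)$.

To prove Eqs. (2)–(4), we begin far from the trap center, on the sites $N,\dots,N+W$. We put $m=n-N$ and for now keep only the bonds $(n,n+1)$ with $|m|\le\sqrt N$. States are measured in the norm $\|c\|_*=\sup_m2^{|m|}|c_{N+m}|$. A nearest-neighbor hopping operator with entries of modulus at most $b$ then has norm at most $4b$.

We need a standard averaging estimate. Let two generators satisfy $\|h_{1,2}\|_*\le L$ on $[0,t]$, and let $\|\int_0^{t'}(h_1-h_2)\|_*\le\delta$ for all $t'\le t$. Integrating $U_1-U_2=-i\int_0^tU_1(t,t')(h_1-h_2)U_2(t',0)\,dt'$ by parts gives

$$
\|U_1-U_2\|_*\le\delta\,(1+2Lt)\,e^{Lt}. \tag{6}
$$

Consider a pulse $K=K_0[1+a\sin(\omega t+\phi)]$ with $\omega=(2j+1)K_0$ and $N\le j<N+W$. We take its duration $t_p$ to be a multiple of $2\pi/K_0$. Then $\exp(-in^2\int_0^{t_p}K\,dt)=1$, so the interaction picture with respect to the trap agrees with the laboratory frame at both ends of the pulse. In that picture the hopping element from $n$ to $n+1$ is

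$$
-\frac J2\,e^{2i(n-j)K_0t}\,e^{i\omega t-ia_n[\cos(\omega t+\phi)-\cos\phi]},\qquad a_n=a\,\frac{2n+1}{2j+1}. \tag{7}
$$

On the retained bonds $a_n=a+O(N^{-1/2})$. Replacing $a_n$ by $a$ and averaging the last exponential over its period turns Eq. (7) into

$$
z\,e^{2i(n-j)K_0t},\qquad z=\tfrac i2J\,\mathcal J_1(a)\,e^{i(a\cos\phi-\phi)} . \tag{8}
$$

Since $\omega$ is of order $N$ and $|n-j|=O(\sqrt N)$, the time integral of the difference is $O(N^{-1/2})$ at fixed $t_p$. By Eq. (6), so is the change of the propagator.

The coupling $z=\frac i4J\,ae^{-i\phi}[1+O(a)]$ is a smooth function of $ae^{-i\phi}$ and is invertible near zero. Thus, once $\alpha Jt_p$ exceeds a numerical constant, every area $\zeta=zt_p$ with $|\zeta|\le\pi$ is obtained with $a\le\alpha$, by a waveform that depends continuously on $\zeta$.

For $n\ne j$, the time integral of Eq. (8) is at most $\pi/(K_0t_p)$ in modulus. A second use of Eq. (6), now with $Lt_p\le4\pi$, shows that the pulse performs the rotation

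$$
\exp\!\big(-i\zeta|j+1\rangle\langle j|-i\zeta^*|j\rangle\langle j+1|\big). \tag{9}
$$

The error is at most a numerical constant times $1/(K_0t_p)$, plus a term that vanishes as $N\to\infty$, uniformly in $\zeta$.

Next we combine pulses into one transport step. By the Euler and Givens decompositions (see, e.g., Ref. [13]), every element of $SU(W+1)$ is a product of rotations (9) whose number depends only on $W$. The conjugates of their generators span the Lie algebra. If we choose a basis of such conjugates, products of the corresponding one-parameter subgroups give coordinates near the identity. Hence all matrices near a given element of $SU(W+1)$ are realized by one sequence of pulses with continuously varying areas.

We apply this near the cyclic shift $\Pi$, defined by $\Pi|m\rangle=|m+1\rangle$ for $0\le m<W$ and $\Pi|W\rangle=(-1)^W|0\rangle$. Step $k$ takes place at $N=N_0+k$. Its control variables are a row vector $p_k\in\mathbb C^W$ and an anti-Hermitian $W\times W$ matrix $A_k$, both of norm at most a small number $\eta$. Up to an overall phase, its propagator is

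$$
U_k=\big(e^{X_k}\Pi\big)\oplus e^{\operatorname{tr}X_k/(W+1)}+O(\eta^2),\qquad
X_k=\begin{pmatrix}0&p_k\\-p_k^\dagger&A_k\end{pmatrix}. \tag{10}
$$

The first block acts on $m=0,\dots,W$, and the scalar acts on all other sites. To make the remainder $O(\eta^2)$ in the norm $\|\cdot\|_*$, uniformly in $k$, we first take $t_p$ of order $\max[1/(\alpha J),1/(\eta^2K_0)]$ and then take $N_0$ large. All steps have the same duration $t_s$, and each $U_k$ is exactly unitary and continuous in $X_k$. In Eqs. (10)–(14) the constants depend only on $W$.

We now choose the $X_k$ so that the remainders do not accumulate. We describe $W$ states at once by a matrix $Y_k$ with $W$ columns and rows labeled by $m\in\mathbb Z$. Its rows $0,\dots,W-1$ form the unit matrix. The other rows are tails $Z_k(m)$, and we impose

$$
|Z_k(m)|\le\eta\,2^{-|m|},\qquad |p_k|\le\eta,\qquad\|A_k\|\le\eta . \tag{11}
$$

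The matrix $\hat Y_k=Y_k(Y_k^\dagger Y_k)^{-1/2}=Y_k[1+O(\eta^2)]$ has orthonormal columns. After one step, in the coordinates of the next step, it becomes $F_k=\mathsf T^{-1}U_k\hat Y_k$. By Eq. (10), the rows $0,\dots,W-1$ of $F_k$ form a matrix $P_k=1+A_k+O(\eta^2)$. We require

$$
F_kP_k^{-1}=Y_{k+1},\qquad P_k=P_k^\dagger . \tag{12}
$$

If these conditions hold, then $F_k^\dagger F_k=1$ gives $P_kY_{k+1}^\dagger Y_{k+1}P_k=1$. Since $P_k$ is Hermitian and close to $1$, it equals $(Y_{k+1}^\dagger Y_{k+1})^{-1/2}$. Therefore $F_k=\hat Y_{k+1}$ exactly.

Written row by row with the help of Eq. (10), the conditions (12) are

$$
\begin{aligned}
Z_{k+1}(m)&=Z_k(m+1)+r_k(m)\qquad(m\le-2\ \text{or}\ m\ge W),\\
Z_{k+1}(-1)&=(-1)^WZ_k(W)+p_k+r_k(-1),\\
0&=A_k+\tilde r_k .
\end{aligned} \tag{13}
$$

The remainders are continuous functions of $(Z_k,p_k,A_k)$, and $\tilde r_k$ is anti-Hermitian. On the set (11) they satisfy $|r_k(m)|\le C_W\eta^22^{-|m|}$ and $\|\tilde r_k\|\le C_W\eta^2$.

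For given remainders, we solve for the leading tail forward in time and for the trailing tail backward in time, as in the shadowing theory of hyperbolic systems [14]:

$$
Z_k(m)=\begin{cases}\displaystyle\sum_{l=1}^{k}r_{k-l}(m+l-1),&m\ge W,\\[3mm]
\displaystyle-\sum_{l=0}^{\infty}r_{k+l}(m-1-l),&m\le-1.\end{cases} \tag{14}
$$

This solves the first line of Eq. (13). The other two lines then determine $p_k$ and $A_k$. The sums are bounded by geometric series, so the new variables obey Eq. (11) with $\eta$ replaced by $2C_W\eta^2$.

For $2C_W\eta\le1$ we have thus defined a map of the set of all sequences (11) into itself. This set is convex and compact in the product topology. The map is continuous, because coordinatewise convergence of tails obeying Eq. (11) implies convergence in $\ell^2$, and because the sums (14) converge uniformly. By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point [15]. Such a fixed point solves Eq. (12) for all $k$.

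The truncated system therefore has solutions $\psi_{\rm tr}$ that equal $\mathsf T^{N_0+k}\hat Y_k\xi$ after $k$ steps, up to a phase independent of $\xi\in\mathbb C^W$. They differ from rigid translates by $O(\eta)$ for every $k$. The second line of Eq. (14) shows the mechanism. Each step leaves on the site just vacated exactly the amplitude that the later pulses will remove from it.

We next restore the omitted bonds. Within a step, $\|\psi_{\rm tr}\|_*$ grows at most by the factor $e^{2Jt_s}$. During step $k$ the residual $q=(H-H_{\rm tr})\psi_{\rm tr}$ therefore obeys $\|q\|+\|nq\|\le{\rm const}\times N2^{-\sqrt N}$, where $N=N_0+k$ and the constant does not depend on $N$. This is summable over $k$, and differentiation shows that

$$
\psi(t)=\psi_{\rm tr}(t)+i\int_t^\infty U(t,t')\,q(t')\,dt' \tag{15}
$$

solves the full Schrödinger equation. The integral vanishes as $t\to\infty$, so $\psi$ is normalized, and it is uniformly small for large $N_0$. Since $\|[H,n]\|\le J$, we also have $\|nU(t,t')q\|\le\|nq\|+J|t-t'|\,\|q\|$. Together with the exponential localization of $\psi_{\rm tr}$, this gives Eq. (4).

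It remains to bring the original window to $N_0$ in a finite time $t_0$. For this we use the resonant control method of Refs. [9,10]. In the time $s=\int K\,dt$, the Hamiltonian is $n^2-\lambda\cos\theta$, where $\lambda=J/K$ may vary in an interval around $J/K_0$. For fixed $\lambda>0$ its eigenvalues $E_l$, $l\ge0$, are simple and analytic in $\lambda$, and the eigenstates have parity $(-1)^l$. For large $\lambda$ [16],

$$
E_l=-\lambda+(l+\tfrac12)\sqrt{2\lambda}-\frac{2l^2+2l+1}{16}+O(\lambda^{-1/2}). \tag{16}
$$

An identity $E_{l+2}-E_l\equiv E_{l'}-E_{l''}$ in $\lambda$ therefore forces $l'-l''=2$ and then $l''=l$. The matrix element of $\cos\theta$ between $l$ and $l+2$ does not vanish identically either, because the eigenfunctions tend to sines and cosines as $\lambda\to0$. Outside a countable set of $\lambda$, every transition $l\leftrightarrow l+2$ is thus allowed and shares its frequency with no other pair of levels.

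We modulate $\lambda$ about such a value at the frequency $E_{l+2}-E_l$, and let the amplitude tend to zero at fixed pulse area. In the interaction picture, the time integral of the nonresonant terms tends to zero on each eigenvector, by dominated convergence. The integration by parts leading to Eq. (6), now in $\ell^2$, shows that the propagator converges on each vector to a rotation of these two levels. The free phases of finitely many levels are removed, to any accuracy, by waiting for a recurrence.

We can hence approximate independent special unitary transformations of finitely many even and odd levels. For $n$ in the window, the states $(|n\rangle\pm|-n\rangle)/\sqrt2$ form orthonormal families in the two parity sectors, and so do the states with $n$ replaced by $n+D$. With sufficiently many levels, such transformations map the first families arbitrarily close to the second. They then map $|n\rangle$ arbitrarily close to $|n+D\rangle$.

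We choose $\eta$ small compared with $\varepsilon$, then $t_p$, then $N_0$, and finally this initial stage. This proves Eqs. (2) and (4). The choice of $t_p$ gives Eq. (3).

In a weak trap, $K_0\ll\alpha J$, the speed (3) lies well below the limit (5). We now show that a smooth sinusoidal drive reaches speeds of order $\alpha J$ in this regime, over exponentially long distances. The same calculation describes the CBHOs. We write the drive as

$$
K=K_0\kappa,\qquad\kappa=1-\alpha\cos\beta,\qquad\dot\tau=\kappa,\qquad\dot\beta=\omega=2K_0N(\tau), \tag{17}
$$

with $\tau(0)=0$ and $\beta(0)=\phi+\pi/2$. Now $N(\tau)$ is the resonant position, with $N(0)=n_0>0$ and $0\le N'\le J$. Constant $N$ gives the drive of Ref. [4]. The time $\tau$ increases strictly, even for $\alpha=1$, and stays within $2\alpha/\omega(0)$ of $t$.

The Bloch phase at the resonant position obeys $\dot M=2KN$, which is solved by Kepler's equation $M=\beta-\alpha\sin\beta$. We define $g=J\mathcal J_1(\alpha)$ and

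$$
\rho(\beta)=\alpha\mathcal J_1(\alpha)\sin\beta-i\alpha\mathcal J_1'(\alpha)-i\sum_{l\ne1}\frac{\mathcal J_l(\alpha)}{1-l}\,e^{i(1-l)\beta}. \tag{18}
$$

The Jacobi–Anger expansion gives $\rho'=e^{iM}-\mathcal J_1(\alpha)\kappa$. The identity $2\mathcal J_1'=\mathcal J_0-\mathcal J_2$ shows that $\kappa\rho$ has zero mean. It therefore has a periodic antiderivative $\sigma(\beta)$, which we also take with zero mean.

Put $x=\theta-M$, $m=n-N$, $S=(J/\omega)\operatorname{Re}(\rho e^{ix})$, and $\dot\gamma=KN^2$. Substituting $\psi=e^{i\gamma+iS}u(x,\tau)$ into the Schrödinger equation gives exactly

$$
i\partial_\tau u=(H_p+V_1+V_2)u,\qquad H_p=K_0m^2-g\cos x, \tag{19}
$$

where $V_1=K_0\{m,S_x\}$ and $V_2=K_0S_x^2-(N'/N)S$. The operator $H_p$ is a resonance pendulum of the kind introduced in Ref. [17] and used in Ref. [5]. Here its coupling contains all orders in $\alpha$, and the remaining terms can be bounded.

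Let $\mu=K_0J/\omega^2\le1$. Suppose that $i\partial_\tau f=H_pf+R$, where $R$ is a residual, $\|f\|\le1$, and $J+K_0+K_0\|m^2f\|\le\Lambda$ throughout. We claim that the exact solution with $u(0)=f(0)$ obeys

$$
\big\|\psi-e^{i\gamma+iS}f\big\|\le C\mu(0)\sqrt{\Lambda/K_0}+\int_0^\tau\big(C\mu\Lambda+\|R\|\big)\,d\tau', \tag{20}
$$

with a numerical constant $C$.

To see this, set $\Sigma=(J/\omega^2)\operatorname{Re}(\sigma e^{ix})$ and $G=K_0\{m,\Sigma_x\}$. Since $d\sigma/d\tau=\omega\rho$, we have

$$
G_\tau-V_1=-2(N'/N)G-2K_0N'\Sigma_x .
$$

Inserting $e^{-iG}f$ into Eq. (19) leaves the residual $e^{-iG}(R+\mathcal Df)$, with

$$
\mathcal D=\int_0^1e^{isG}\big(G_\tau-V_1-i[G,H_p]-is[G,V_1]\big)e^{-isG}\,ds-e^{iG}V_2e^{-iG}. \tag{21}
$$

For $j=1,2$, the commutator $[G,m^j]$ has order $j$ in $m$ and coefficients $O(\mu)$. Gronwall's inequality then gives $\|m^je^{-isG}f\|\le C(\|m^jf\|+1)$. The term $[G,K_0m^2]$ in Eq. (21) has order two, with coefficients $O(\mu K_0)$. The terms $[G,V_1]$ and $(N'/N)G$ have order one, with coefficients $O(\mu^{3/2}\sqrt{JK_0})$. The terms $[G,g\cos x]$, $K_0N'\Sigma_x$, and $V_2$ are bounded by $C\mu J$.

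Because $\|mf\|\le\sqrt{\Lambda/K_0}$, these estimates give $\|\mathcal Df\|\le C\mu\Lambda$ and $\|(e^{-iG}-1)f\|\le C\mu\sqrt{\Lambda/K_0}$. Duhamel's formula now yields Eq. (20).

For constant frequency we take $f=e^{-iH_p\tau}f(0)$, so that $R=0$. Conservation of $\|H_pf\|$ allows the choice $\Lambda=2J+K_0+K_0\|m^2f(0)\|$. The group velocity $-J\langle\sin\theta\rangle$ becomes

$$
v_g(t)=-J\operatorname{Im}\big[e^{iM(t)}\langle f(\tau)|e^{ix}|f(\tau)\rangle\big], \tag{22}
$$

with an error of at most $2J$ times the bound (20). This expression has no fitted parameter. It does not assume a narrow quasimomentum distribution, so it also holds when the packet spreads.

For a packet within $O(n_c)$ sites of $n_0$, where $n_c=\sqrt{2J/K_0}\ge1$, the error (20) per harmonic period $2\pi/\sqrt{2K_0g}$ is $O(n_c^3/n_0^2)$ at fixed $\alpha$. This can be small even when the BO amplitude $n_c^2/4n_0$ spans many sites.

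The parameters of Ref. [4] are $J=0.024E_R$, $K_0=1.52\times10^{-5}E_R$, $n_0=125$, and $\alpha=1$, where $E_R$ is the recoil energy. For these values our bound is not small, so the following comparison tests the pendulum outside its proven range.

A packet at rest at $n_0$ starts the pendulum at $x_0=-M(0)$ and $m_0=-S_x(x_0)$. For $\phi=-\pi/2$, $0$, and $\pi/2$, Eq. (18) gives $(x_0,m_0)=(0,-4.9)$, $(-0.57,-7.3)$, and $(-\pi,-3.8)$. The classical amplitude $[m_0^2+(g/K_0)(1-\cos x_0)]^{1/2}$ is $4.9$ and $12.8$ sites in the first two cases, where the fits of Ref. [4] correspond to $7.0$ and $12.0$ sites. For $\phi=0$ the libration frequency is $5.5\times10^{-4}E_R$, against the fitted $5.43\times10^{-4}E_R$. For $\phi=\pi/2$ the packet starts slightly to one side of the unstable equilibrium, consistent with the reported asymmetric spreading.

Finally, take the linear chirp $N=n_0+v\tau$, with $0<v<g$ and $K_0\ll g$. From here on the constants may depend on $\alpha$ and $v/g$. Between two consecutive maxima, the potential $\Phi(x)=vx-g\cos x$ has a well of depth

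$$
\Delta=2\sqrt{g^2-v^2}-2v\arccos(v/g).
$$

Let $y_j$ be the normalized Dirichlet eigenfunctions of $-K_0\partial_x^2+\Phi$ on this interval with eigenvalues $\mathcal E_j\le\Phi_{\min}+\Delta/2$. Their number is of order $\sqrt{g/K_0}$. Choose $b>0$ such that $\Phi\ge\Phi_{\min}+3\Delta/4$ within distance $2b$ of the ends. Let $0\le\chi\le1$ be a smooth cutoff that vanishes near the ends and equals one at distances greater than $b$. For any normalized coefficients $w_j$, the periodic extension of

$$
f=e^{iN(\tau)x}\chi(x)\,y,\qquad y=\sum_jw_je^{-i\mathcal E_j\tau}y_j(x), \tag{23}
$$

has the residual $R=K_0e^{iNx}(2\chi'y'+\chi''y)$.

In the end zones $y_j''/y_j\ge\nu^2=\Delta/4K_0$. The Riccati equation and the Dirichlet condition imply that $|y_j|$ grows inward at a logarithmic rate of at least $\nu$. The norm of $y_j$ within distance $b$ of either end is therefore at most $e^{-\nu b}$. By the eigenvalue equation and interpolation, the norm of $y_j'$ there is at most $C\sqrt{g/K_0}\,e^{-\nu b}$.

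It follows that $\|R\|\le Cge^{-\nu b}$, that $\Lambda\le CJ$, and that $\|f\|$ is exponentially close to one. The chirp also makes $\mu$ integrable, with $\int_0^\infty\mu\,d\tau=J/[2v\omega(0)]$. Equation (20) thus gives

$$
\big\|\psi-e^{i\gamma+iS}f\big\|\le C\left[\frac{J}{\omega(0)}+g\tau\,e^{-c\sqrt{g/K_0}}\right],\qquad c>0. \tag{24}
$$

For $\omega(0)\gg J$, every packet (23) therefore stays concentrated within $O(n_c)$ sites of the moving resonance, over a distance exponentially large in $\sqrt{g/K_0}$.

The threshold $v=g$ is sharp for this drive. Let $\Delta n=\|(n-N)\psi\|=\|(m+S_x)u\|$. The exact Eq. (19) gives

$$
\frac{d\langle n\rangle_u}{d\tau}=-g\langle\sin x\rangle-K_0\langle\{m+S_x,S_{xx}\}\rangle+\frac{N'}{N}\langle S_x\rangle\le g+CJ\,\frac{\Delta n+J/\omega}{N}, \tag{25}
$$

and $\langle n\rangle_u$ differs from the physical mean position by $O(J/\omega)$. Far from the trap center, a packet with $\Delta n\ll N$ therefore cannot keep up with a resonance that moves faster than $g=J\mathcal J_1(\alpha)$. This critical speed is at least $0.44$ of the universal limit $\alpha J$ in Eq. (5). For the lattice of Ref. [4] it is about 240 sites per second.

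In summary, modulation of the trap strength alone can produce unbounded ballistic transport of arbitrary wavepackets, with an error that does not accumulate. Sinusoidal driving is described at every drive phase by a pendulum wavefunction with a controlled error, and a linear chirp carries packets over exponentially long distances at any speed below $J\mathcal J_1(\alpha)$. These statements concern the single-band model with an exact waveform. In an experiment, interband tunneling at large local force, interactions, and noise will limit the distance. Our proof establishes the existence of the small pulse corrections without giving them in closed form, and it does not estimate the time $t_0$. Whether transport in a weak trap can be both permanent and as fast as $\alpha J$ remains open.

---

[1] M. Ben Dahan, E. Peik, J. Reichel, Y. Castin, and C. Salomon, Phys. Rev. Lett. **76**, 4508 (1996).

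[2] E. Haller *et al.*, Phys. Rev. Lett. **104**, 200403 (2010).

[3] A. V. Ponomarev and A. R. Kolovsky, *Dipole and Bloch oscillations of cold atoms in a parabolic lattice*, arXiv:cond-mat/0509322.

[4] U. Ali, M. Holthaus, and T. Meier, *Chirped Bloch-Harmonic oscillations in a parametrically forced optical lattice*, arXiv:2306.09270.

[5] U. Ali, M. Holthaus, and T. Meier, *Floquet dynamics of ultracold atoms in optical lattices with a parametrically modulated trapping potential*, arXiv:2405.02125.

[6] T. Armon and L. Friedland, *Quantum versus classical dynamics in the optical centrifuge*, arXiv:1707.02896.

[7] T. Rodzinka *et al.*, *Optimal Floquet engineering for large scale atom interferometers*, arXiv:2403.14337.

[8] A. Alibabaei *et al.*, *Fundamental limits of large momentum transfer in optical lattices*, arXiv:2602.00365.

[9] U. Boscain, M. Caponigro, T. Chambrion, and M. Sigalotti, *A weak spectral condition for the controllability of the bilinear Schrödinger equation with application to the control of a rotating planar molecule*, arXiv:1101.4313.

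[10] T. Chambrion, *Periodic excitations of bilinear quantum systems*, arXiv:1103.1130.

[11] N. Boussaïd, M. Caponigro, and T. Chambrion, *Total variation of the control and energy of bilinear quantum systems*, arXiv:1303.3378.

[12] C. E. Creffield, *Quantum control and entanglement using periodic driving fields*, arXiv:0704.1792.

[13] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

[14] K. Palmer, *Shadowing in Dynamical Systems* (Kluwer, Dordrecht, 2000).

[15] N. Dunford and J. T. Schwartz, *Linear Operators, Part I* (Interscience, New York, 1958), Sec. V.10.

[16] *NIST Digital Library of Mathematical Functions*, Secs. 28.2, 28.7, and 28.8.

[17] G. P. Berman and G. M. Zaslavsky, Phys. Lett. A **61**, 295 (1977).
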